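\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}
\newtheorem{step}{}[thm]

\newcommand{\ph}{\varphi}
\newcommand{\wi}{\widehat}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\ol}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Lo}{Locus}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Casagrande--Druel theorem]{A short proof of the Casagrande--Druel theorem on locally unsplit families of rational curves}
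\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30}

\begin{document}

\begin{abstract}
Casagrande and Druel proved that a Fano manifold of dimension $n\geq 3$, covered by a locally unsplit family of rational curves of anticanonical degree $n$, has Picard number at most $3$. In the case of equality they determined both the manifold and the family. We give a short proof of their theorem, which uses no flips, no relative Hilbert schemes and no monodromy.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
\noindent Let $X$ be a complex Fano manifold of dimension $n$. A \emph{family of rational curves} on $X$ is an irreducible component $V$ of the space of integral rational curves in $X$. It is \emph{dominating} if its members cover a dense subset of $X$, and \emph{locally unsplit} if the members through a general point $x$ form a proper subfamily $V_x$.

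The anticanonical degree of a family with these two properties is at most $n+1$. Cho, Miyaoka and Shepherd-Barron showed that this value singles out projective space.

\begin{thm}[\cite{CMSB}]\label{cmsb}
A Fano manifold of dimension $m$ which carries a locally unsplit dominating family of rational curves of anticanonical degree $m+1$ is isomorphic to $\pr^m$.
\end{thm}

The next degree was investigated by Casagrande and Druel. Their answer involves the following varieties.

\begin{example}[\cite{CD}, Example 1.6]\label{ex}
Let $n\geq 3$, let $A\subset\pr^{n-1}$ be a smooth hypersurface of degree $d\geq 1$, and let $0\leq a\leq d$. In the $\pr^1$-bundle $\pi\colon Y=\pr(\ol\oplus\ol(a))\to\pr^{n-1}$ take a section $\wi{G}_Y$ with normal bundle $\ol(a)$. The variety $X$ is the blow-up of $Y$ along $\wi{G}_Y\cap\pi^{-1}(A)$.
\end{example}

\begin{thm}[\cite{CD}, Theorem 1.8]\label{main}
Let $V$ be a locally unsplit dominating family of rational curves of anticanonical degree $n$ on a Fano manifold $X$ of dimension $n\geq 3$. Then $\rho_X\leq 3$. When equality holds, $X$ is isomorphic to a variety from Example \ref{ex}, and $V$ is the only such family on $X$.
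\end{thm}

As far as we know, the proof in \cite{CD} is the only one in the literature. The purpose of this note is to give a simpler one.

Both proofs begin in the same way. The curves of $V_x$ sweep out a divisor whose curves are all numerically proportional. An argument of Tsukioka \cite[Proposition 5]{Tsu}, which follows \cite{BCW}, then gives $\rho_X\leq 3$; for $\rho_X=3$ it leads to a presentation of $X$ as a blow-up of a $\pr^1$-bundle $Y\to Z$. We include this part with no claim of novelty. Three tasks remain, and they make up most of the original proof.

\smallskip

\emph{Finding two disjoint sections of $Y\to Z$, one of them through the center of the blow-up.} In \cite[Proposition 3.3, Theorem 3.8, Lemma 3.9]{CD} this is done by a case analysis of the second extremal ray, both on $Y$ and on its elementary transform, and small rays are excluded by flipping them. We never look at these rays. The first section comes from Mumford's vanishing theorem on the normalization of the given divisor, together with a ramification count. The second comes from Kodaira vanishing on $Z$.

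\smallskip

\emph{Showing that $Z\cong\pr^{n-1}$.} As in \cite{CD}, we push $V$ down to $Z$ and apply Theorem \ref{cmsb}. The difficulty is that the image family must be locally unsplit. In \cite[Lemma 4.3, Proposition 4.7]{CD} this requires deforming curves on an auxiliary singular surface and comparing universal families. We derive it from the openness of a map between spaces of morphisms, and from the $\C^*$-action on $X$.

\smallskip

\emph{Showing that $V$ is unique.} In \cite[Sections 5 and 6]{CD} the curves are constructed on Hirzebruch surfaces and parametrized through a relative Hilbert scheme, whose irreducibility rests on the monodromy of general projections. We describe the curves through a point by the polynomial identity
\[u(t)\,w(t)=s(\zeta+ty),\]
where $s$ is the equation of $A$. This identity defines a connected complete intersection which is smooth in codimension one, and hence irreducible.

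\smallskip

Some of our steps have relatives in the literature. For a divisor sent to a point by an extremal contraction, Fujita \cite[Proposition 2.2]{Fuj} obtains a section by ruling out ramification; the passage from the first section to the second also occurs in \cite[Remark 3.7]{Fuj}. Casagrande \cite[\S 2.2]{Cas} finds a section starting from two disjoint divisors, and other splitting criteria are given in \cite[\S 5]{MOS}. The point of our Proposition \ref{disjoint} is that neither a contraction nor a second divisor is needed in advance. The conic bundle equation of $X$, its $\C^*$-action and its canonical class are well known, see \cite{CDFKM} and \cite[\S 2]{Pas}. Expanding an equation along lines to describe minimal rational curves is a method used by Hwang and Kim \cite{HK} for double covers.

\begin{parg}{\bf Outline of the paper.}
Section \ref{prel} lists the standard results that we quote; no result of \cite{CD} is assumed. Sections \ref{divisor}, \ref{base} and \ref{unique} carry out the three tasks above, in order. The proof of Theorem \ref{main} is assembled at the end of Section \ref{unique}.
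\end{parg}

\section{Notations and preliminaries}\label{prel}
All varieties are complex. For a closed subset $D$ of a projective manifold $X$, let $\N(D,X)\subseteq\N(X)$ be the span of the numerical classes of the curves in $D$. If it has dimension one, these classes are positive multiples of one another. A \emph{$\pr^1$-bundle} is a smooth projective morphism with fibers $\pr^1$. We identify a section with its image.

\begin{parg}\label{free}{\bf Free curves} (\cite[II.1.7, \S II.2, II.3.10--11]{Kol}).
Let $X$ be a Fano manifold. Given a bound on the anticanonical degree, there is a dense open set of points $x\in X$ such that every $f\colon\pr^1\to X$ within this bound and with $f(0)=x$ is free. At a free morphism of anticanonical degree $m$, the schemes $\Hom(\pr^1,X)$ and $\Hom(\pr^1,X,0\mapsto x)$ are smooth, of dimensions $m+\dim X$ and $m$.

We view a family $V$ as an irreducible component of the locus of integral rational curves in $\Chow(X)$; the customary normalization affects neither the set of components nor properness. The numerical class of its members is $[V]$. The birational parametrizations of its members form an irreducible component $\wi{V}$ of the open subscheme of $\Hom(\pr^1,X)$ of morphisms birational onto their image. Set $\wi{V}_x:=\{f\in\wi{V}\mid f(0)=x\}$. By smoothness, for general $x$ the set $\wi{V}_x$ is open in $\Hom(\pr^1,X,0\mapsto x)$, and none of its points belongs to a second family.
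\end{parg}

\begin{parg}\label{locus}{\bf Bend and break} (\cite[II.4.21, IV.2.6]{Kol}).
If $V$ is locally unsplit and dominating and $x$ is general, the union $\Lo(V_x)$ of the curves in $V_x$ is closed of dimension $-K_X\cdot[V]-1$, and $\N(\Lo(V_x),X)=\R[V]$.
\end{parg}

\begin{parg}\label{ando}{\bf Contractions.}
The cone of curves $\NE(X)$ of a Fano manifold is closed and polyhedral, and each extremal ray has a contraction $X\to Y$ \cite[Theorem 3.7]{KM}. If all fibers have dimension at most one, then $Y$ is smooth, and the contraction is either a conic bundle or the blow-up of a smooth irreducible subvariety of codimension $2$ (Ando and Wi\'sniewski, see \cite[Theorem 1.2]{Wis}). We also use that Fano manifolds are simply connected, and that the image of a Fano manifold under a smooth morphism is Fano \cite[Corollary 2.9]{KMM}.
\end{parg}

\begin{parg}\label{vanishing}{\bf Vanishing.}
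If $\sN$ is an ample line bundle on a normal projective variety $T$ of dimension at least $2$, then $H^1(T,\sN^{-1})=0$ \cite[Theorem 2]{Mum}.

If $Z$ is a Fano manifold with $\rho_Z=1$ and $\dim Z\geq 2$, then $H^1(Z,\sL)=0$ for \emph{every} line bundle $\sL$. Indeed $\sL^{-1}$ or $\sL(-K_Z)$ is ample, and Kodaira vanishing applies.
\end{parg}

\begin{parg}\label{torsor}{\bf Sections.}
Let $P\to T$ be a $\pr^1$-bundle, and $\Sigma$ a section with normal bundle $\sN=\ol_\Sigma(-K_{P/T})$. The affine bundle $P\smallsetminus\Sigma$ is a torsor under $\sN^{-1}$. If $H^1(T,\sN^{-1})=0$, it is therefore isomorphic to the total space of $\sN^{-1}$. In particular there is then a section disjoint from $\Sigma$, with normal bundle $\sN^{-1}$.
\end{parg}

\section{Fano manifolds with a divisor whose curves are numerically proportional}\label{divisor}
In this section we recover the structure theorem \cite[Theorem 3.8]{CD}, in the form of Theorem \ref{structure}. The first two statements are Tsukioka's argument; compare \cite[Lemma 3.1]{CD} and \cite[Proposition 3.2]{Fuj}.

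\begin{lemma}\label{ray}
Let $X$ be a Fano manifold with $\dim X=n\geq 3$ and $\rho_X\geq 2$, and let $D$ be a prime divisor with $\dim\N(D,X)=1$. Choose an extremal ray $R$ with $D\cdot R>0$. Then its contraction $\sigma\colon X\to Y$ is finite on $D$, the variety $Y$ is smooth, and either
\begin{enumerate}[$(i)$]
\item $\sigma$ is a conic bundle and $\rho_Y=1$, or
\item $\sigma$ blows up a smooth subvariety $A_Y\subset\sigma(D)$ of codimension $2$ in $Y$, and $Y$ is Fano.
\end{enumerate}
\end{lemma}
\begin{proof}
Every contracted curve meets $D$. Suppose that one of them lies in $D$. Then $\sigma(D)$ is a point, and only one fiber has positive dimension. As $\dim Y>0$, the map $\sigma$ is birational and $D$ is exceptional, which forces $D\cdot R<0$. This contradiction shows that $\sigma$ is finite on $D$. A contracted surface would meet $D$ in dimension at least one, so \ref{ando} applies.

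Set $D_Y:=\sigma(D)$; then $\dim\N(D_Y,Y)=1$. For a conic bundle we have $D_Y=Y$, which gives $(i)$. For a blow-up, the center $A_Y$ lies in $D_Y$. Let $E$ be the exceptional divisor. An irreducible curve $\Gamma\not\subset A_Y$, with strict transform $\Gamma'$, satisfies
\begin{equation}\label{degree}
-K_Y\cdot\Gamma=-K_X\cdot\Gamma'+E\cdot\Gamma'\geq 1+E\cdot\Gamma'\geq 1.
\end{equation}
A curve in $A_Y$ is numerically a positive multiple of a curve in $D_Y$ not contained in $A_Y$. So $-K_Y$ is positive on all curves. The cone $\NE(Y)=\sigma_*\NE(X)$ is closed, hence $Y$ is Fano.
\end{proof}

\begin{proposition}\label{tower}
In the situation of Lemma \ref{ray}, assume that $\rho_X\geq 3$. Then $\rho_X=3$, case $(ii)$ holds, and there is a $\pr^1$-bundle $\pi\colon Y\to Z$ over a Fano manifold with $\rho_Z=1$, which is finite on $D_Y=\sigma(D)$ and restricts to a closed embedding on $A_Y$.
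\end{proposition}
\begin{proof}
Since $\rho_Y\geq 2$, we are in case $(ii)$, and we can apply the lemma again to $(Y,D_Y)$. We get a contraction $\pi\colon Y\to Z$, finite on $D_Y$ and thus on $A_Y$.

Let $\Delta\subset Y$ be the exceptional divisor if $\pi$ is a blow-up, and the union of the singular fibers if $\pi$ is a conic bundle. Suppose that $\Delta\neq\emptyset$. Then $\Delta$ is a divisor, covered by contracted curves of anticanonical degree $1$. These curves meet $D_Y$, but by \eqref{degree} they miss $A_Y$. So $\Delta$ cuts a non-zero effective divisor on $D_Y$, and has positive degree on some curve of $D_Y$. On the other hand it has degree zero on the curves of $A_Y\subset D_Y$, which exist because $n\geq 3$. This contradicts $\dim\N(D_Y,Y)=1$.

Thus $\pi$ is a $\pr^1$-bundle, $Z$ is Fano, $\rho_Z=1$ and $\rho_X=3$. By \eqref{degree} each fiber meets $A_Y$ in a scheme of length at most one, so $\pi_{|A_Y}$ is a closed embedding.
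\end{proof}

We now construct a section of $\pi$. It will be recognized by the following criterion.

\begin{lemma}\label{criterion}
Let $\pi\colon Y\to Z$ be a $\pr^1$-bundle over a Fano manifold of dimension $n-1\geq 2$. A prime divisor $B\subset Y$ on which $K:=K_{Y/Z}$ is nef is a section.
\end{lemma}
\begin{proof}
As $K$ has degree $-2$ on fibers, $B$ contains none. So $B\to Z$ is finite, of some degree $k\geq 1$, and it is flat since $B$ is Cohen--Macaulay. It ramifies exactly where the relative differential $\ol_B(-B)\to\Omega_{Y/Z}|_B$ vanishes. This happens along an effective Cartier divisor $R\sim(K+B)_{|B}$, because $B\to Z$ is generically \'etale.

Let $H$ be the pull-back of a very ample divisor on $Z$. Then $H^{n-2}$ is represented by a ruled surface over a smooth curve. On a ruled surface the relative canonical class has square zero, and so has any class of degree zero on the fibers. Hence
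\[K^2\cdot H^{n-2}=0\quad\text{and}\quad(2B+kK)^2\cdot H^{n-2}=0.\]
It follows that $B^2\cdot H^{n-2}=-k\,K\cdot B\cdot H^{n-2}$, and so
\[R\cdot H^{n-2}=(1-k)\,K\cdot B\cdot H^{n-2}\leq 0.\]
Since $H_{|B}$ is ample, $R=0$. Therefore $B\to Z$ is \'etale, and it is an isomorphism because $Z$ is simply connected.
\end{proof}

\begin{proposition}\label{disjoint}
Let $\pi\colon Y\to Z$ be a $\pr^1$-bundle over a Fano manifold with $\rho_Z=1$ and $\dim Z\geq 2$. Let $D\subset Y$ be a prime divisor, finite over $Z$, with $\dim\N(D,Y)=1$. Then $\pi$ has a section disjoint from $D$.
\end{proposition}
\begin{proof}
The restriction of $K:=K_{Y/Z}$ to $D$ is numerically a multiple of an ample class, so it is nef or anti-ample. If it is nef, $D$ is a section by Lemma \ref{criterion}, and we conclude by \ref{vanishing} and \ref{torsor}.

Suppose that $-K_{|D}$ is ample, and let $\nu\colon T\to D$ be the normalization. The $\pr^1$-bundle $Y\times_ZT\to T$ has a tautological section, with ample normal bundle $\sN=\nu^*\ol_D(-K)$. By Mumford's theorem $H^1(T,\sN^{-1})=0$, so \ref{torsor} provides a section with normal bundle $\sN^{-1}$. On this section the pull-back of $K$ is ample. Its image under the finite map $Y\times_ZT\to Y$ is therefore a prime divisor $B$ on which $K$ is ample, and $B$ is a section of $\pi$ by Lemma \ref{criterion}.

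If $B\cap D$ were non-empty it would contain a curve, since $\dim Y\geq 3$. The degree of $K$ on this curve would be both positive and negative.
\end{proof}

\begin{example}[cf.\ \cite{CD}, Example 3.4]\label{model}
Let $Z$ be a projective manifold, $\sL$ a line bundle on $Z$, and $A=\{s=0\}$ a smooth prime divisor, where $s\in H^0(Z,\ol_Z(A))$. The $\pr^1$-bundle $\pi\colon Y=\pr_Z(\ol_Z\oplus\sL)\to Z$ is the total space of $\sL$, with fiber coordinate $u$, completed by a section at infinity $G_Y$. The zero section $\wi{G}_Y$ has normal bundle $\sL$. Let
\[\sigma\colon X=X(Z,\sL,A)\longrightarrow Y\]
be the blow-up of $\wi{G}_Y\cap\pi^{-1}(A)=\{u=s=0\}$, with exceptional divisor $E$. Set $\ph:=\pi\circ\sigma$, and let $G,\wi{G}\subset X$ be the strict transforms of the two sections. From $-K_{Y/Z}\sim G_Y+\wi{G}_Y$, $\sigma^*\wi{G}_Y=\wi{G}+E$ and $K_X\sim\sigma^*K_Y+E$ we get
\begin{equation}\label{canonical}
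-K_X\sim-\ph^*K_Z+G+\wi{G}.
\end{equation}
The open set $U:=X\smallsetminus(G\cup\wi{G})$ is the chart of the blow-up on which $w:=s/u$ is regular. Thus, with $\sM:=\ol_Z(A)\otimes\sL^{-1}$,
\begin{equation}\label{chart}
U=\{(z,u,w)\in\sL\oplus\sM\mid uw=s(z)\}.
\end{equation}
Finally, scalar multiplication on $\sL$ lifts to an action of $\C^*$ on $X$ over $Z$. It is transitive on $U\cap\ph^{-1}(z)$ for every $z\notin A$.
\end{example}

\begin{thm}\label{structure}
Let $X$ be a Fano manifold with $\dim X\geq 3$ and $\rho_X\geq 3$, containing a prime divisor $D$ with $\dim\N(D,X)=1$. Then $\rho_X=3$, and $X\cong X(Z,\sL,A)$ for some Fano manifold $Z$ with $\rho_Z=1$.
\end{thm}
\begin{proof}
Take $X\to Y\to Z$ as in Proposition \ref{tower}, so that $A:=\pi(A_Y)$ is a smooth prime divisor. Proposition \ref{disjoint} gives a section $G_Y$ disjoint from $D_Y$, and hence from $A_Y$. By \ref{vanishing} and \ref{torsor}, $Y\smallsetminus G_Y$ is the total space of a line bundle $\sL$. In it, $A_Y$ is the graph of a section of $\sL_{|A}$. This section extends to $Z$, because $H^1(Z,\sL(-A))=0$ by \ref{vanishing}. After translating by the extension, $A_Y$ lies in the zero section.
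\end{proof}

\section{The family induced on the base}\label{base}
We now bring in the family of curves, and use it to identify $Z$. The notation is that of Example \ref{model}.

\begin{proposition}\label{descent}
Suppose that $Z$ and $X=X(Z,\sL,A)$ are Fano, with $\dim X=n\geq 3$. Let $V$ be any locally unsplit dominating family of rational curves on $X$ of anticanonical degree $n$. Then:
\begin{enumerate}[$(1)$]
\item $Z\cong\pr^{n-1}$, and $\ph_*[V]$ is the class of a line;
\item every member of $V$ which meets $U$ is contained in $U$;
\item $0\leq\deg\sL\leq\deg A$.
\end{enumerate}
\end{proposition}

\noindent\emph{Proof.}
Choose a dense open set $X_0\subseteq U\smallsetminus\ph^{-1}(A)$ of points $x$ such that $V_x$ is non-empty and proper, \ref{locus} holds at $x$, and \ref{free} holds in degrees at most $n$ both at $x$ and at $z:=\ph(x)$. Let $x\in X_0$.

\begin{step}\label{open}
We compare dimensions, as in \cite[Lemma 4.3(1)]{CD}. An irreducible curve contracted by $\ph$ has anticanonical degree at most $2$, so $\ph_*[V]\neq 0$. By \ref{locus}, $\ph$ is then finite on $\Lo(V_x)$. Since $V$ is dominating, $G\cdot[V]$ and $\wi{G}\cdot[V]$ are non-negative, and \eqref{canonical} gives
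\[m:=-K_Z\cdot\ph_*[V]=n-G\cdot[V]-\wi{G}\cdot[V]\leq n.\]
Let $H_z\subseteq\Hom(\pr^1,Z,0\mapsto z)$ be the part of anticanonical degree $m$, and consider
\[\Phi_x\colon\wi{V}_x\longrightarrow H_z,\qquad f\longmapsto\ph\circ f.\]
Source and target are smooth, of pure dimensions $n$ and $m$. The fibers are finite, because a morphism $\pr^1\to Z$ has only finitely many lifts to the finite $Z$-scheme $\Lo(V_x)$. Hence $m=n$, and $G\cdot[V]=\wi{G}\cdot[V]=0$, which proves $(2)$. Moreover $\Phi_x$ is \emph{open}, being a quasi-finite morphism between smooth schemes of the same pure dimension.
\end{step}

\begin{step}\label{birational}
We claim that $\ph\circ f$ is birational onto its image for \emph{every} $f\in\wi{V}_x$. Write $\ph\circ f=g\circ p$, where $g$ is birational onto its image and $p\colon\pr^1\to\pr^1$ has degree $k$ and fixes $0$. As $p'$ runs through all the self-maps of degree $k$ fixing $0$, the morphisms $g\circ p'$ form an irreducible subset of $H_z$ of dimension $2k$. It meets the image of the open map $\Phi_x$, so a dense open part of it lies in that image.

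On the other hand only finitely many curves of $V_x$ lie over $g(\pr^1)$, since $\ph$ is finite on $\Lo(V_x)$. Their parametrizations form a subset of $\wi{V}_x$ of dimension $\dim\operatorname{Aut}(\pr^1,0)=2$. Thus $2k\leq 2$, as claimed.

Push-forward of cycles is a morphism \cite[I.6.8]{Kol}. We conclude that $\ph_*(V_x)$ is a complete subset of $\Chow(Z)$ consisting of \emph{integral} rational curves.
\end{step}

\begin{step}
The set $\{f\in\wi{V}\mid f(0)\in X_0\}$ is irreducible of dimension $2n$. By \ref{birational}, composition with $\ph$ sends it into $\wi{W}$ for some dominating family $W$ on $Z$. This family has anticanonical degree $n$, so $\dim\wi{W}=2n-1$. The fibers of the map have dimension at most one: the point $f(0)$ moves in a fiber of $\ph$, and each $\Phi_x$ has finite fibers. So the map is dominant, and for general $z$ its image contains a dense subset of $\wi{W}_z$.

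Fix $x\in X_0$ over such a point $z$. The connected group $\C^*$ preserves $V$ and is transitive on $U\cap\ph^{-1}(z)$. Hence every morphism in this dense subset has a lift in $\wi{V}_x$. The closed set $\ph_*(V_x)$ thus contains a dense subset of $W_z$, and so all of $W_z$. Since $W_z$ is closed in the locus of integral rational curves, it is closed in $\ph_*(V_x)$ by \ref{birational}. Therefore $W_z$ is proper.

We have shown that $W$ is locally unsplit, of anticanonical degree $\dim Z+1$. Theorem \ref{cmsb} yields $Z\cong\pr^{n-1}$, and the equality $m=n$ completes the proof of $(1)$.
\end{step}

\begin{step}
Take $f\in\wi{V}_x$. By $(1)$ and $(2)$, $f$ takes values in $U$ and $\ph\circ f$ parametrizes a line. In terms of \eqref{chart}, $u\circ f$ and $w\circ f$ are sections of $\sL$ and $\sM$ over this line. Neither vanishes at $z$, because $s(z)\neq 0$. Hence $\deg\sL\geq 0$ and $\deg A-\deg\sL=\deg\sM\geq 0$. \qed
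\end{step}

\section{Equations for the curves through a general point}\label{unique}
Let $X=X(\pr^{n-1},\ol(a),A)$ be Fano, with $n\geq 3$. Here $A$ is defined by a form $s$ of degree $d=a+b$, where $a,b\geq 0$. For $x\in U$, let
\[L_x\subseteq\Hom(\pr^1,X,0\mapsto x)\]
be the open subscheme of morphisms $f$ with values in $U$ such that $\ph\circ f$ is an isomorphism onto a line. By \eqref{canonical} these have anticanonical degree $n$.

\begin{lemma}\label{irreducible}
For general $x\in X$, the scheme $L_x$ is non-empty and irreducible.
\end{lemma}
\begin{proof}
By \eqref{chart}, the point $x$ is represented by a triple $(\zeta,u_0,w_0)$, where $\zeta\in\C^n\smallsetminus\{0\}$ and $u_0w_0=s(\zeta)\neq 0$. Let $t$ be the affine coordinate on $\pr^1$. A parametrized line sending $0$ to $[\zeta]$ can be written uniquely as $t\mapsto[\zeta+ty]$, with $y\in\C^n\smallsetminus\C\zeta$. A lift of it to $U$ sending $0$ to $x$ is a pair of polynomials
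\[u(t)=u_0+u_1t+\dots+u_at^a,\qquad w(t)=w_0+w_1t+\dots+w_bt^b\]
such that
\begin{equation}\label{factor}
u(t)\,w(t)=s(\zeta+ty).
\end{equation}
Consider the affine space $\mathbb{A}^{n+d}$ with coordinates $y,u_1,\dots,u_a,w_1,\dots,w_b$. Comparing the coefficients of $t,\dots,t^d$ in \eqref{factor} gives $d$ equations; let $M$ be the subscheme they define. The description above holds equally for families of morphisms over any base, so
\[L_x\cong M\smallsetminus\{y\in\C\zeta\}\]
as schemes.

A non-zero polynomial has finitely many factorizations into two factors with prescribed non-zero constant terms. So the projection $y\colon M\to\C^n$ has finite fibers. Consequently $M$ is a complete intersection of pure dimension $n$, and $M\smallsetminus L_x$ has dimension at most $1\leq n-2$. As $L_x$ is smooth by \ref{free}, Serre's criterion shows that $M$ is normal.

Finally, the points $(\lambda y,u(\lambda t),w(\lambda t))$, for $\lambda\in\C$, join any point $(y,u,w)$ of $M$ to the constant solution $(0,u_0,w_0)$. Thus $M$ is non-empty, connected and normal, hence irreducible, and $L_x$ is a dense open subset of it.
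\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{locus}, for general $x$ some component $D$ of $\Lo(V_x)$ is a prime divisor with $\dim\N(D,X)=1$. Theorem \ref{structure} gives $\rho_X\leq 3$.

Suppose that $\rho_X=3$, and fix an isomorphism $X\cong X(Z,\sL,A)$ as in that theorem. By Proposition \ref{descent} we have $Z\cong\pr^{n-1}$ and $\sL\cong\ol(a)$ with $0\leq a\leq\deg A$. So $X$ is a variety from Example \ref{ex}.

Let $V'$ be any locally unsplit dominating family of anticanonical degree $n$ on $X$. Proposition \ref{descent} applies to both $V$ and $V'$, with the same $\ph$ and $U$. Together with \ref{free}, it shows that for general $x$ the sets $\wi{V}_x$ and $\wi{V}'_x$ are non-empty open subsets of $L_x$. They meet by Lemma \ref{irreducible}, so $V=V'$ by \ref{free}.
\end{proof}

\begin{thebibliography}{CDFKM23}

\bibitem[BCW02]{BCW}
L.~Bonavero, F.~Campana, and J.~A. Wi\'sniewski, \emph{Vari\'et\'es projectives complexes dont l'\'eclat\'ee en un point est de Fano}, C.~R. Math. Acad. Sci. Paris \textbf{334} (2002), 463--468.

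\bibitem[Cas26]{Cas}
C.~Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect 2}, preprint arXiv:2608.26301, 2026.

\bibitem[CD15]{CD}
C.~Casagrande and S.~Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. IMRN (2015), doi:10.1093/imrn/rnv011; arXiv:1212.5083.

\bibitem[CDFKM23]{CDFKM}
I.~Cheltsov, T.~Duarte Guerreiro, K.~Fujita, I.~Krylov, and J.~Martinez-Garcia, \emph{K-stability of Casagrande--Druel varieties}, preprint, 2023.

\bibitem[CMSB02]{CMSB}
K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Higher Dimensional Birational Geometry, Adv. Stud. Pure Math., vol.~35, Math. Soc. Japan, 2002, pp.~1--88.

\bibitem[Fuj12]{Fuj}
K.~Fujita, \emph{Fano manifolds having $(n-1,0)$-type extremal rays with large Picard number}, preprint arXiv:1212.4977, 2012.

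\bibitem[HK13]{HK}
J.-M. Hwang and H.~Kim, \emph{Varieties of minimal rational tangents on double covers of projective space}, arXiv:1303.7312, 2013.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Kol96]{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~32, Springer-Verlag, 1996.

\bibitem[MOS11]{MOS}
R.~Mu\~noz, G.~Occhetta, and L.~Sol\'a Conde, \emph{On rank 2 vector bundles on Fano manifolds}, arXiv:1104.1490, 2011.

\bibitem[Mum67]{Mum}
D.~Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

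\bibitem[Pas25]{Pas}
P.~R. Pastorino, \emph{On Casagrande--Druel Fano varieties with Lefschetz defect 2}, preprint arXiv:2510.20732, 2025.

\bibitem[Tsu06]{Tsu}
T.~Tsukioka, \emph{Classification of Fano manifolds containing a negative divisor isomorphic to projective space}, Geom. Dedicata \textbf{123} (2006), 179--186.

\bibitem[Wi\'s91]{Wis}
J.~A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}
\end{document}
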